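\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Full rainbow sets in the intersection of two matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ and $\N$ be matroids on a common ground set. We prove that any $n$
pairwise disjoint sets of size $n+o(n)$ in $\M\cap\N$ have a rainbow set in
$\M\cap\N$ that represents all $n$ of them. This is an asymptotic matroidal
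form of a conjecture of Aharoni and Berger. It extends Pokrovskiy's theorem on
matchings in bipartite graphs to arbitrary pairs of matroids. We also show
that any $n-\sqrt{2n}$ prescribed rows of a matroidal Latin square of degree
$n$ have an independent transversal.
\end{abstract}
\maketitle

\section{Introduction}

Let $F_1,\ldots,F_n$ be pairwise disjoint sets, and say that the elements of
$F_c$ have \emph{color} $c$. A subset of their union is a \emph{partial rainbow
set} if no color appears in it twice, and a \emph{full rainbow set} if each
color appears exactly once. In graphs and matroids the assumption of
disjointness costs nothing, since a repeated element can be replaced by
parallel copies. Our starting point is a conjecture of Aharoni and Berger
\cite{AB}.

\begin{conjecture}\label{ab}
In a bipartite multigraph, any $n$ matchings of size $n+1$ have a full rainbow
matching.
\end{conjecture}

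It contains the Brualdi--Stein conjecture on partial transversals in Latin
squares, which Montgomery \cite{Mont} proved for large orders. Aharoni and
Berger also proposed a version for matroids (see \cite{AKZ}). Here and below,
$\M$ and $\N$ are matroids on a common finite ground set.

\begin{conjecture}\label{weak}
If $F_1,\ldots,F_n\in\M\cap\N$ are pairwise disjoint and have size $n$, then
$\M\cap\N$ contains a partial rainbow set of size $n-1$.
\end{conjecture}

The matchings of a bipartite multigraph form the intersection of two partition
matroids, so the two conjectures have a natural common strengthening.

\begin{conjecture}\label{strong}
If $F_1,\ldots,F_n\in\M\cap\N$ are pairwise disjoint and have size $n+1$, then
$\M\cap\N$ contains a full rainbow set.
\end{conjecture}

Such a statement can be approximated in two ways, called in \cite{MPS} the weak
and the strong asymptotic. The weak one allows $o(n)$ colors to be missed. The
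strong one allows the sets to have size $n+o(n)$, but requires every color to
be used.

The weak asymptotic is known in general. Extending the method of Woolbright
\cite{Wool} and of Brouwer, de Vries and Wieringa \cite{BVW}, Aharoni, Kotlar
and Ziv \cite{AKZ} proved Conjecture~\ref{weak} with $n-\sqrt n$ in place of
$n-1$. Kotlar and Ziv \cite{KZ15} showed that $2n-1$ sets of size $n$ in
$\M\cap\N$ have a partial rainbow set of size $n$ in $\M\cap\N$, and Berger and
McGinnis \cite{BM} weakened the hypothesis of that result. None of these
theorems controls which colors are used.

The strong asymptotic took much longer, even in bipartite graphs. There the
required size of the matchings was lowered to about $7n/4$ in \cite{ACH}, to
$5n/3$ in \cite{KZ14} and to about $3n/2$ in \cite{CE,AKZ17}, before Pokrovskiy
\cite{Pok} reached $n+o(n)$. Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS}
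then obtained $n+O(n^{3/4})$, by reserving a random set of vertices on which
the last colors are placed greedily. This device has no evident analogue in
matroids, where a set that avoids the reserved elements may still span them.
For two general matroids we know of no earlier bound below $2n-1$, which is
what the greedy algorithm gives. Our main result is the strong asymptotic for
all pairs of matroids. Logarithms are to base $2$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for $n\ge16$.
If $F_1,\ldots,F_n\in\M\cap\N$ are pairwise disjoint and have size at least
\[
 n+\frac{Cn}{\log\log n},
\]
then $\M\cap\N$ contains a full rainbow set.
\end{theorem}

In fact the colors can be added one by one, in any order, and with few changes
at each step.

\begin{theorem}\label{local}
Let $j,u,n$ be positive integers with $u\ge 8^{2^j}$ and $n\le ju$. Let
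$F_1,\ldots,F_n\in\M\cap\N$ be pairwise disjoint sets of size at least $n+9u$.
If $R\in\M\cap\N$ is a partial rainbow set missing the color $c$, then there is
a partial rainbow set $R'\in\M\cap\N$ whose colors are $c$ and the colors of
$R$, such that $|R\setminus R'|\le 8^{2^j}$.
\end{theorem}

Thus, for sets of size $(1+\varepsilon)n$ and large $n$, the number of elements
that must be replaced to make room for a new color is bounded in terms of
$\varepsilon$ alone. In Section~\ref{secMLS} we apply the method to matroidal
Latin squares, where it gives an error term of order $\sqrt n$. We do not prove
the exact conjectures, and we do not improve the bound $n-\sqrt n$ of
\cite{AKZ} for the case in which the missing colors may be arbitrary.

The proofs use the usual exchanges of matroid intersection. Repeatedly
reinserting the color that has just been displaced is an idea that goes back
to M.~Hall \cite{Hall}, and it underlies the switchings of \cite{Pok}. Passing
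to a smaller configuration in which part of the solution is frozen is modeled
on the argument of Hatami and Shor \cite{HS}. The new ingredient is a way to
prepare many colors for insertion at once, so that the preparation survives
later exchanges.

\section{Matroid preliminaries}

We identify a matroid with its family of independent sets, and we abbreviate
$X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$. The rank and the span of
$X$ in $\M$ are $\rk_\M(X)$ and $\spn_\M(X)$. If $I\in\M$ and $I+e\notin\M$,
then $I+e$ contains a unique circuit, and $C_\M(I,e)$ denotes the intersection
of this circuit with $I$. The following facts are standard \cite{Ox}.

\begin{fact}\label{exchange}
Let $I\in\M$ and $I+e\notin\M$. If $r\in C_\M(I,e)$, then $I+e-r$ is
independent and has the same span as $I$. If $I\subseteq I'\in\M$, then
$C_\M(I',e)=C_\M(I,e)$.
\end{fact}

\begin{fact}\label{span}
An independent set has at most $|X|$ elements in $\spn_\M(X)$.
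\end{fact}

\begin{fact}\label{contract}
Let $Z\in\M$. The sets $X$ with $X\cap Z=\emptyset$ and $X\cup Z\in\M$ form a
matroid $\M/Z$ on the same ground set, and
$\rk_{\M/Z}(Y)\ge\rk_\M(Y)-|Z|$ for every $Y$.
\end{fact}

\begin{fact}\label{submod}
If $X\subseteq Y$, then
$\rk_\M(Y\cup Z)-\rk_\M(Y)\le\rk_\M(X\cup Z)-\rk_\M(X)$ for every $Z$.
\end{fact}

\begin{defn}
A \emph{position} of \emph{size} $t$ is a quadruple $(\M,\N,\F,R)$, where $\F$
is a family of $t+1$ pairwise disjoint sets belonging to $\N$, and
$R\in\M\cap\N$ is a partial rainbow set for $\F$ of size $t$. Thus exactly one
color is \emph{missing} from $R$. The position has \emph{surplus at least
$\sigma$} if $\rk_\M(F)\ge t+\sigma$ for every $F\in\F$.

Suppose that $e$ has the missing color and $R+e\in\M$. If also $R+e\in\N$, we
call $R$ \emph{completable}. If $R+e\notin\N$, then for any $r\in C_\N(R,e)$
the passage from $R$ to $R+e-r$ is called a \emph{move}.
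\end{defn}

By Fact~\ref{exchange}, a move leads to a position with the same size and
surplus, in which the missing color is that of $r$. Moreover,
\begin{equation}\label{fixed}
 \text{a move does not change }\spn_\N(R).
\end{equation}

The next lemma is the basis of both our inductions. It says that by solving a
smaller position we can force out some element of a prescribed set $A$.

\begin{lem}\label{reduce}
Let $(\M,\N,\F,R)$ be a position of size $t$ and surplus at least $\sigma$. Let
$A\subseteq R$, and let $Z$ be disjoint from $R$ with $R\cup Z\in\M$. Let $\F'$
consist of the members of $\F$ that do not meet $A$. Then
\[
 \bigl(\M/(A\cup Z),\ \N,\ \F',\ R\setminus A\bigr)
\]
is a position of size $t-|A|$ and surplus at least $\sigma-|Z|$, which we call
the \emph{reduction by $(A,Z)$}.

If a completable set can be reached in the reduction in at most $L$ moves, then
in the original position at most $L+1$ moves lead to a set $R'$ satisfying one
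of the following.
\begin{enumerate}
\item[(i)] $R'$ is completable.
\item[(ii)] For some $z\in A$, the color of $z$ is missing from $R'$, we have
$A-z\subseteq R'$, the sets $R'$ and $Z+z$ are disjoint, and
$R'\cup(Z+z)\in\M$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from Fact~\ref{contract}.

Consider a move from $S$ to $S+e-r$ in the reduction, and suppose that
$S\cup A\in\N$, as is the case at the start. The color missing from $S\cup A$
in the original position is the color of $e$. We have $(S\cup A\cup Z)+e\in\M$,
and $C_\N(S\cup A,e)=C_\N(S,e)$ by Fact~\ref{exchange}. Hence the passage from
$S\cup A$ to $(S+e-r)\cup A$ is a move in the original position.

After at most $L$ moves we therefore reach a set $S\cup A$, for which there is
an element $e$ of the missing color such that $S+e$ is independent both in
$\M/(A\cup Z)$ and in $\N$. If $(S\cup A)+e\in\N$, then $S\cup A$ satisfies
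(i). Otherwise, since $S+e\in\N$, the set $C_\N(S\cup A,e)$ contains some
$z\in A$. One more move leads to $R'=(S\cup A)+e-z$, which satisfies (ii).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}

Define $L_0=0$ and, for $j\ge1$,
\begin{equation}\label{rec}
 m_j=(j+1)(L_{j-1}+2),\qquad L_j=(m_j+1)(L_{j-1}+1).
\end{equation}
Note that $L_j\ge L_{j-1}+m_j$. Both theorems follow from the next lemma.

\begin{lem}\label{key}
Let $j\ge0$ and $u\ge\max(L_j,1)$ be integers. From any position of size at
most $ju$ and surplus at least $8u+L_j$, a completable set can be reached in at
most $L_j$ moves.
\end{lem}

We first deduce the theorems. Put $x_j=L_j+2$. Then $x_0=2$, and \eqref{rec}
gives $x_j=(j+1)x_{j-1}^2-jx_{j-1}+1\le(j+1)x_{j-1}^2$. Hence
\[
 2^{-j}\log x_j\le 1+\sum_{i\ge1}2^{-i}\log(i+1)\le 1+\sum_{i\ge1}2^{-i}i=3,
\]
and so $L_j\le8^{2^j}$.

In the setting of Theorem~\ref{local}, let $\F$ consist of $F_c$ and the sets
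that meet $R$. This defines a position of size less than $ju$ and surplus at
least $9u\ge8u+L_j$. By Lemma~\ref{key}, at most $L_j$ moves make $R$
completable. Each move removes a single element, so Theorem~\ref{local} follows.

For Theorem~\ref{main}, take $j=\lfloor\frac12\log\log n\rfloor$ and
$u=\max(\lceil n/j\rceil,8^{2^j})$. Since $8^{2^j}\le8^{\sqrt{\log n}}$, we
have $u=O(n/\log\log n)$. Now apply Theorem~\ref{local} $n$ times, starting
from the empty set.

The proof of Lemma~\ref{key} has two stages. In the first we reach a set for
which many colors could be inserted at once, and in many independent ways, if
only one of them were missing. In the second we make one of these colors the
missing one. The induction hypothesis provides the moves for both stages, and
it also guarantees that the second stage is too short to undo the first.

\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on $j$. Let $(\M,\N,\F,R)$ be a position of size $t\le ju$ and
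surplus at least $\sigma=8u+L_j$. Every member of $\F$ contains a set of size
$t+\sigma$ belonging to $\M\cap\N$. By Fact~\ref{span}, at most $2t$ elements
of such a set lie in $\spn_\M(R)\cup\spn_\N(R)$. So if $t<8u$, then $R$ is
already completable. This covers the case $j=0$, and we may assume that
\[
 j\ge1\qquad\text{and}\qquad 8u\le t\le ju.
\]
Write $L=L_{j-1}$ and $m=m_j$, and note that $m\le u$. Suppose, for
contradiction, that no completable set can be reached in at most $L_j$ moves.

By Fact~\ref{span}, for each color $c$ we can fix a set
\begin{equation}\label{E}
 E_c\subseteq F_c\setminus\spn_\N(R)\quad\text{with}\quad
 E_c\in\M\quad\text{and}\quad|E_c|=\sigma.
\end{equation}
For $X\in\M$ put
\[
 g_c(X)=\rk_\M(X\cup E_c)-|X|.
\]
This is the rank of $E_c$ in $\M/X$, and
\begin{equation}\label{gbounds}
 \max(0,\sigma-|X|)\le g_c(X)\le\sigma.
\end{equation}
Call a set $R^*\in\M$ \emph{prepared} if $g_c(R^*)\ge L+2$ for at least $u+1$
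colors $c$.

\begin{claim}\label{c1}
If a prepared set $R^*$ is reached from $R$ by moves, then at most $L+1$
further moves lead to a completable set.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c1}]
Let $A$ be the set of elements of $R^*$ whose color $c$ satisfies
$g_c(R^*)\ge L+2$. Only one color is missing from $R^*$, so $|A|\ge u$. The
reduction by $(A,\emptyset)$ has size at most $(j-1)u$ and surplus at least
$\sigma\ge 8u+L$. By the induction hypothesis and Lemma~\ref{reduce}, at most
$L+1$ moves lead to a set $R'$ that is completable or misses a color $c$ with
$g_c(R^*)\ge L+2$.

Consider the second case. A move replaces one element, so it decreases $g_c$ by
at most $1$. Hence $g_c(R')\ge1$, which means that some $e\in E_c$ lies outside
$\spn_\M(R')$. By \eqref{fixed} and \eqref{E}, it also lies outside
$\spn_\N(R')$. Thus $R'$ is completable in this case too.
\end{proof}

In particular, $R$ itself is not prepared. Since $\sigma-8u=L_j\ge L+2$, it
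follows that $g_c(R)\le\sigma-8u$ for at least $t+1-u\ge\frac78(t+1)$ colors.
With \eqref{gbounds}, this gives
\begin{equation}\label{sumR}
 \sum_c g_c(R)\le(t+1)(\sigma-7u).
\end{equation}

We next find a large part of $R$, any portion of which is useful to remove. As
in the usual construction of a dense part of a matroid, we choose a set
$W\subseteq R$ that minimizes
\begin{equation}\label{min}
 \sum_c g_c(W)+3u|W|.
\end{equation}

\begin{claim}\label{c2}
We have $|W|\ge4u$. Moreover, for every $Z\subseteq W$ of size $m$ there are at
least $2u$ colors $c$ such that $g_c(W\setminus Z)-g_c(W)\ge L+2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c2}]
Compare $W$ with $R$ in \eqref{min}. By \eqref{gbounds} and \eqref{sumR},
\[
 (t+1)(\sigma-|W|)\le\sum_c g_c(W)\le\sum_c g_c(R)+3ut\le(t+1)(\sigma-4u).
\]
Hence $|W|\ge4u$. Now let $Z\subseteq W$ have size $m$, and put
\begin{equation}\label{d}
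 d_c=g_c(W\setminus Z)-g_c(W)
 =m-\Bigl(\rk_\M(W\cup E_c)-\rk_\M\bigl((W\setminus Z)\cup E_c\bigr)\Bigr).
\end{equation}
Then $0\le d_c\le m$. Comparing $W$ with $W\setminus Z$ in \eqref{min} gives
$\sum_c d_c\ge3um$. The colors with $d_c<L+2$ contribute at most
\[
 (t+1)(L+2)\le(j+1)u(L+2)=um
\]
to this sum. The remaining colors contribute at least $2um$, so there are at
least $2u$ of them.
\end{proof}

\begin{claim}\label{c3}
For each $i=0,\ldots,m$ there are a set $Z_i\subseteq W$ of size $i$ and a set
$R_i$, reached from $R$ in at most $i(L+1)$ moves, such that
\begin{equation}\label{inv}
 W\setminus Z_i\subseteq R_i,\qquad R_i\cap Z_i=\emptyset,\qquad
 R_i\cup Z_i\in\M.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{c3}]
Start with $R_0=R$ and $Z_0=\emptyset$. Given $R_i$ and $Z_i$ with $i<m$,
consider the reduction of $(\M,\N,\F,R_i)$ by $(W\setminus Z_i,Z_i)$. Its size
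is
\[
 t-|W|+i\le ju-4u+u\le(j-1)u,
\]
and its surplus is at least $\sigma-m\ge8u+L$. So the induction hypothesis
applies to it, and Lemma~\ref{reduce} provides a set $R'$ within $L+1$ moves of
$R_i$. Since $(i+1)(L+1)\le L_j$, the set $R'$ is not completable. Hence it
satisfies (ii) for some $z\in W\setminus Z_i$, and we take $R_{i+1}=R'$ and
$Z_{i+1}=Z_i+z$.
\end{proof}

\begin{claim}\label{c4}
The set $R_m$ is prepared.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c4}]
Let $Z=Z_m$, and define $d_c$ by \eqref{d}. By \eqref{inv} we have
$W\setminus Z\subseteq R_m$, so Fact~\ref{submod} gives
\[
 \rk_\M(R_m\cup Z\cup E_c)-\rk_\M(R_m\cup E_c)\le m-d_c.
\]
Also by \eqref{inv}, the set $R_m\cup Z$ is independent in $\M$ and has size
$t+m$, so the first rank on the left is at least $t+m$. Therefore
\[
 g_c(R_m)=\rk_\M(R_m\cup E_c)-t\ge d_c.
\]
By Claim~\ref{c2}, this is at least $L+2$ for at least $2u\ge u+1$ colors.
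\end{proof}

By Claims \ref{c3}, \ref{c4} and \ref{c1}, a completable set is reached from
$R$ in at most $(m+1)(L+1)=L_j$ moves. This contradiction proves
Lemma~\ref{key}, and with it Theorems \ref{main} and \ref{local}.
\end{proof}

\section{Prescribed rows in Matroidal Latin Squares}\label{secMLS}

A \emph{row Matroidal Latin Square} (row MLS) of degree $n$ is an $n\times n$
array in which every row is a basis of a given matroid \cite{AKZ}. It is an MLS
if the columns are bases too; see \cite{KZ12} and the earlier work of Chappell
\cite{Chap}. An \emph{independent transversal} of a set of rows consists of one
entry from each of them, such that the entries lie in distinct columns, are
distinct, and form an independent set. It is shown in \cite{AKZ} that in a row
MLS \emph{some} set of at least $n-\sqrt n$ rows has an independent
transversal. We show that almost as many rows may be prescribed.

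\begin{theorem}\label{rect}
Suppose that each row of an $m\times(m+d)$ array consists of distinct elements
forming an independent set of a matroid. If $m\le\binom{d+1}2$, then the $m$
rows have an independent transversal.
\end{theorem}

\begin{cor}
In a row MLS of degree $n$, every set of at most $n-\sqrt{2n}$ rows has an
independent transversal.
\end{cor}

The corollary follows by taking $d=n-m\ge\sqrt{2n}$. The bound is better than
in Theorem~\ref{main} because a column can be kept empty through any number of
moves, so that there is no need to count them.

Say that a position has \emph{type} $(t,\sigma)$ if it has size $t$, the
matroid $\M$ is a partition matroid with $t+\sigma$ parts of rank $1$, called
\emph{columns}, and each member of $\F$ has exactly one element in each column.
In the reduction of such a position by $(A,Z)$, the elements of the columns
meeting $A\cup Z$ become loops of $\M/(A\cup Z)$. They take no part in moves or
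completions, and after discarding them we have a position of type
$(t-|A|,\sigma-|Z|)$. Call a position \emph{stuck} if no sequence of moves
leads to a completable set.

\begin{lem}\label{stuck}
If $\sigma\ge1$ and a position of type $(t,\sigma)$ is stuck, then
$t\ge\binom\sigma2$.
\end{lem}

\begin{proof}
We use induction on $\sigma$, the case $\sigma=1$ being trivial. Let
$\sigma\ge2$, and let $(\M,\N,\F,R)$ be a stuck position of type $(t,\sigma)$
with $t$ minimal.

We first show that every column is avoided by some set reachable from $R$. Let
$A_0$ be the set of elements that belong to all reachable sets. If
$A_0\neq\emptyset$, then the reduction by $(A_0,\emptyset)$ is not stuck, by
the minimality of $t$. But neither outcome of Lemma~\ref{reduce} is possible.
Hence $A_0=\emptyset$, and each $r\in R$ is removed by some move. The element
inserted in that move lies in a different column from $r$, so the resulting set
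avoids the column of $r$. The remaining columns are avoided by $R$ itself.

By Fact~\ref{span}, each of the $t+1$ members of $\F$ has at least $\sigma$
elements outside $\spn_\N(R)$. So there is a column $X$ such that the set $K$
of colors whose element in $X$ lies outside $\spn_\N(R)$ satisfies
\begin{equation}\label{K}
 |K|\ge\frac{(t+1)\sigma}{t+\sigma}=\sigma-\frac{\sigma(\sigma-1)}{t+\sigma}.
\end{equation}
By \eqref{fixed}, a reachable set that avoids $X$ and misses a color of $K$
would be completable. Thus there is no such set.

Take a reachable set $R_1$ that avoids $X$. It contains all the colors of $K$;
let $A$ be the set of its elements with these colors. Let $Z$ consist of one
element of $X$. The reduction of $(\M,\N,\F,R_1)$ by $(A,Z)$ has type
$(t-|K|,\sigma-1)$. It is stuck, because outcome (i) of Lemma~\ref{reduce} is
excluded by assumption, and outcome (ii) would give a reachable set that avoids
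$X$ and misses a color of $K$. By the induction hypothesis,
\begin{equation}\label{ind}
 t\ge\binom{\sigma-1}2+|K|.
\end{equation}
In particular $t+\sigma>\binom\sigma2$. Now \eqref{K} gives $|K|>\sigma-2$,
that is, $|K|\ge\sigma-1$, and \eqref{ind} gives $t\ge\binom\sigma2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rect}]
Take the cells as the ground set, and color them by their rows. Let $\M$ be the
partition matroid of the columns, and let $\N$ consist of the sets of cells
whose entries are distinct and independent. Let $R\in\M\cap\N$ be a partial
rainbow set of maximum size $t$, and suppose that $t<m$. The rows meeting $R$,
together with one more row, define a stuck position of type $(t,\sigma)$, where
$\sigma=m+d-t\ge d+1$. By Lemma~\ref{stuck} we get $t\ge\binom{d+1}2\ge m$, a
contradiction.
\end{proof}

\end{document}
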